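\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\DeclarePairedDelimiter\ceil\lceil\rceil
\DeclarePairedDelimiter\floor\lfloor\rfloor
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{The fractional Hadwiger number of a random graph}
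\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox (2011) conjectured that the Hadwiger number of almost every graph equals its fractional Hadwiger number. Equivalently, replacing each vertex by a clique of size $r$ should multiply the Hadwiger number by exactly $r$. We disprove this conjecture and show that it becomes true after rounding down, for all orders $n$ outside a set of logarithmic density zero. For these $n$ and fixed $p$, with high probability the fractional Hadwiger number of $\cG(n,p)$ is exactly $(n+\tau)/(\ell+1)$, where $\ell=\floor{(\log_{1/(1-p)}n)^{1/2}}$ and $\tau$ is one of two explicitly defined consecutive integers. Moreover, for every $r$ the Hadwiger number of the $r$-fold blowup is the integer part of $r$ times this number.
\end{abstract}

\maketitle

\section{Introduction}

Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE80} were the first to estimate the Hadwiger number\footnote{A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph. Two disjoint sets are \emph{adjacent} if some edge joins them. The \emph{Hadwiger number} $h(G)$ is the largest number of pairwise disjoint, pairwise adjacent, connected sets in $G$; that is, the order of a largest complete minor.} of a random graph. Their estimate shows that the extremal bound for complete minors due to Kostochka~\cite{Kostochka84} and Thomason~\cite{Thomason84,Thomason01} is tight. Related questions have been studied for sparse random graphs~\cite{FKO08}, random regular graphs~\cite{FKO09}, dominating models~\cite{IW24} and complete colourings~\cite{McDiarmid82}.

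Throughout, $p\in(0,1)$ is fixed, $b:=1/(1-p)$, and $\cG(n,p)$ is the binomial random graph. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$ through the values under consideration.

\begin{thm}[\cite{BCE80}]\label{BCE}
If $G\in\cG(n,p)$, then w.h.p.\ $h(G)=(1+o(1))\,n/\sqrt{\log_b n}$.
\end{thm}

What happens to the Hadwiger number when a graph is blown up? Let $G[r]$ be obtained from $G$ by replacing each vertex by a clique of size $r$, and each edge by a complete bipartite graph. A \emph{bramble} in $G$ is a family of connected sets, any two of which intersect or are adjacent. A \emph{weighted bramble} is a bramble with positive real weights $w(B)$, such that the sets containing any one vertex have total weight at most $1$. The \emph{fractional Hadwiger number} $h_f(G)$ is the maximum total weight of a weighted bramble. It was introduced by Fox~\cite{Fox11}, who also attributes it independently to Seymour. Projecting the branch sets of a complete minor of $G[r]$ to $G$, each with weight $1/r$, gives
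\begin{equation}\label{project}
h(G[r])\le r\,h_f(G),
\end{equation}
and in fact $h(G[r])/r\to h_f(G)$ as $r\to\infty$; see~\cite{Fox11}. The parameters $h$ and $h_f$ can be far apart, since $h_f$ is tied to treewidth~\cite{Fox11,HW17} and is therefore unbounded on planar graphs. For random graphs, Fox proved that they agree asymptotically.

\begin{thm}[\cite{Fox11}]\label{Fox}
If $G\in\cG(n,p)$, then w.h.p.\ $h_f(G)=(1+o(1))\,n/\sqrt{\log_b n}$.
\end{thm}

He then conjectured that they agree exactly.

\begin{conj}[\cite{Fox11}]\label{FoxConj}
If $G\in\cG(n,\frac12)$, then w.h.p.\ $h(G)=h_f(G)$.
\end{conj}

This paper disproves Conjecture~\ref{FoxConj} by computing both of its sides. Some definitions are needed first. Let
\[
\ell:=\floor[\big]{\sqrt{\log_b n}}\qquad\text{and}\qquad q:=b^{-\ell^2},
\]
and call $n$ \emph{generic} if
\begin{equation}\label{generic}
b^{\ell^2}(\ln n)^7\le n\le b^{(\ell+1)^2}(\ln n)^{-7}.
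\end{equation}
The generic integers have logarithmic density $1$.\footnote{A set $S$ of positive integers has \emph{logarithmic density} $\delta$ if $(\ln N)^{-1}\sum_{n\in S,\,n\le N}1/n\to\delta$. The non-generic integers with a given value of $\ell$ contribute $O(\ln \ell)$ to such a sum, and $\ell=O(\sqrt{\ln N})$.} An \emph{$\ell$-set} is a set of exactly $\ell$ vertices. An \emph{$\ell$-model of order $j$} is a family of $j$ pairwise disjoint, pairwise adjacent, connected $\ell$-sets. Let $\tau(G)$ be the largest order of an $\ell$-model in $G$. Let $\gamma$ be the probability that $\cG(\ell,p)$ is connected. For $j\ell\le n$, the expected number of $\ell$-models of order $j$ in $\cG(n,p)$ is
\[
\mu_j:=N_j\pi_j,\qquad\text{where}\quad N_j:=\frac{n!}{(n-j\ell)!\,(\ell!)^j\,j!}\quad\text{and}\quad \pi_j:=\gamma^j(1-q)^{\binom j2}.
\]
Let $k=k(n)$ be the largest $j$ such that $\mu_j\ge\ell$.

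\begin{thm}\label{main}
Let $G\in\cG(n,p)$, where $n$ is generic. Then w.h.p.\ $\tau(G)\in\{k,k+1\}$,
\[
h_f(G)=\frac{n+\tau(G)}{\ell+1},
\qquad\text{and}\qquad
h(G[r])=\floor*{\frac{r\,(n+\tau(G))}{\ell+1}}\quad\text{for every integer }r\ge1.
\]
\end{thm}

\begin{cor}\label{maincor}
Let $G\in\cG(n,p)$.
\begin{enumerate}[\rm(a)]
\item For generic $n$, w.h.p.\ $h(G)=\floor{h_f(G)}$.
\item For $n$ in a set of logarithmic density $1$, w.h.p.\ $h(G)<h_f(G)$. In particular, Conjecture~\ref{FoxConj} is false.
\item For any choice of integers $c_\ell\in\{0,1,\dots,\ell\}$, there is an infinite sequence of generic $n$ along which w.h.p.\ $h_f(G)-h(G)=c_\ell/(\ell+1)$.
\end{enumerate}
\end{cor}

Thus the probability that $h(G)=h_f(G)$ has lower limit $0$ and upper limit $1$. Also, the bound $h_f(G)<h(G)+1$ from (a) is best possible. Note that Theorem~\ref{main} says nothing about non-generic $n$, to which we return at the end of the paper.

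The main difficulty is the upper bound on $h_f(G)$, which allows no error term although the sets of a bramble may overlap in any way. Fox~\cite{Fox11} and Norin, Reed, Thomason and Wood~\cite{NRTW20} control minors in blowups of a random graph by passing from the projected branch sets to a maximal disjoint subfamily, to which a union bound applies. That step discards most of the weight. We use it only for sets with fewer than $\ell$ vertices. For $\ell$-sets we take a maximal subfamily of bounded overlap. It has more members than the weight it accounts for, and the extra members pay for the overlaps in the union bound. The lower bound combines a second moment argument, modelled on the classical one for cliques~\cite{BE76}, with the Local Lemma.

\section{The Proof}

We use three probabilistic tools. The first is Hoeffding's inequality~\cite{Hoeffding63}: a sum of $N$ independent indicator variables exceeds its mean by at least $t>0$ with probability at most $\exp(-2t^2/N)$. The second is the key step in the proof of Janson's inequality by Boppana and Spencer~\cite{BS89}, as extended to general monotone events by Riordan and Warnke~\cite{RW15}. We include the short argument.

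\begin{lem}\label{Janson}
Let $Z_1,\dots,Z_N$ be decreasing events in $\cG(n,p)$, each of probability at most $\frac12$, where $Z_i$ is determined by a set $Q_i$ of pairs of vertices. Let $\delta_i$ be the sum of $\PP(Z_i\cap Z_j)$ over all $j<i$ with $Q_i\cap Q_j\ne\emptyset$. Then
\[
\PP\big(\overline{Z_i}\bigm|\overline{Z_1}\cap\dots\cap\overline{Z_{i-1}}\big)\le\big(1-\PP(Z_i)\big)\,e^{2\delta_i}.
\]
\end{lem}

\begin{proof}
Let $D_0$ be the intersection of the events $\overline{Z_j}$ with $j<i$ and $Q_i\cap Q_j=\emptyset$. Let $D_1$ be the intersection of the other events $\overline{Z_j}$ with $j<i$. The event $D_0$ is increasing and independent of $Z_i$, and $Z_i\cap\overline{D_1}$ is decreasing. By Harris's inequality~\cite{Harris60},
\[
\PP(Z_i\mid D_0\cap D_1)\ge\PP(Z_i\cap D_1\mid D_0)=\PP(Z_i)-\PP(Z_i\cap\overline{D_1}\mid D_0)\ge\PP(Z_i)-\delta_i.
\]
Finally, $1-\PP(Z_i)+\delta_i\le(1-\PP(Z_i))(1+2\delta_i)$.
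\end{proof}

The third tool is the Lopsided Local Lemma~\cite{ES91} for random bijections. The next statement follows from the negative dependency graph of Lu and Sz\'ekely~\cite{LS07} on taking the parameters $x_i=2\PP(E_i)$.

\begin{lem}[\cite{ES91,LS07}]\label{LLL}
Let $\varphi$ be a uniformly random bijection between finite sets $X$ and $Y$. Let $M_1,\dots,M_N$ be injections from non-empty subsets of $X$ to $Y$, and let $E_i$ be the event that $\varphi$ extends $M_i$. Suppose that, for each $i$, the sum of $\PP(E_j)$ over all $j$ such that $M_i$ and $M_j$ have intersecting domains or intersecting ranges is at most $\frac14$. Then with positive probability no $E_i$ occurs.
\end{lem}

From now on, $n$ is generic and large, and $G\in\cG(n,p)$. All error terms are uniform and depend only on $p$. We have $\ell=\Theta(\sqrt{\ln n})$ and $q=n^{-1+o(1)}$. Also $b^{\ell}=n^{o(1)}$, while $b^{\ell/3}$ grows faster than every power of $\ln n$. For $L\in\{\ell,\ell+1\}$,
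\begin{equation}\label{cuts}
\sum_{a=1}^{L-1}\binom La b^{-a(L-a)}\le2\sum_{a\ge1}\big(Lb^{-L/2}\big)^a\le\tfrac12b^{-\ell/3}.
\end{equation}
In particular, $1-\gamma\le b^{-\ell/3}$.

For an $\ell$-set $A$, let $Z(A)$ be the event that $A$ is not connected. Its \emph{scope} is the set of pairs inside $A$. For disjoint $\ell$-sets $A$ and $A'$, let $Z(A,A')$ be the event that they are not adjacent. Its scope is the set of $\ell^2$ pairs between $A$ and $A'$. These events are decreasing, with probabilities $1-\gamma$ and $q$ respectively. Two events \emph{overlap} if their scopes intersect. Observe that
\begin{equation}\label{distinct}
\PP\big(Z(A,A')\cap Z(B,B')\big)\le qb^{-\ell}\qquad\text{whenever }\{A,A'\}\ne\{B,B'\}.
\end{equation}
Indeed, it suffices to find $\ell$ pairs in the second scope that are not in the first. If some vertex of $B\cup B'$ lies outside $A\cup A'$, then take the pairs at that vertex. Otherwise $a:=|A\cap B|$ satisfies $1\le a\le\ell-1$, and $2a(\ell-a)\ge\ell$ pairs of the second scope lie inside $A$ or inside $A'$.

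We begin with some estimates for the numbers $\mu_j$.

\begin{lem}\label{Estimates}
The following hold.
\begin{enumerate}[\rm(a)]
\item $kq=(2+o(1))\,\ell\ln n$. Hence $k=n^{1-o(1)}$ and $k\ell/n=O((\ln n)^{-5})$.
\item There exists $\lambda=(1+o(1))\,\ell\ln n$ such that $\mu_m\le\ell\,e^{-\lambda(m-k-1)}$ for $0\le m\le2k$.
\item $\mu_i\ge n^{\ell\min\{i,k-i\}/3}$ for $0\le i\le k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K:=\ell q^{-1}\ln n$. By \eqref{generic}, $K\ell/n=O((\ln n)^{-5})$. The ratio
\[
\frac{\mu_{j+1}}{\mu_j}=\binom{n-j\ell}{\ell}\frac{\gamma\,(1-q)^j}{j+1}
\]
decreases with $j$, so $\ln\mu_j$ is a concave function of $j$. For $j\le5K$,
\begin{equation}\label{ratio}
\ln(\mu_{j+1}/\mu_j)=\ell\ln n-jq+O(\ln n).
\end{equation}
Summing gives $\ln\mu_j=\big(1-\frac{j}{2K}+o(1)\big)\,j\ell\ln n$ in the same range. With concavity, this implies $k=(2+o(1))K$, which proves (a).

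Let $\lambda:=\ln(\mu_{k+1}/\mu_{k+2})$. Then (b) follows from \eqref{ratio}, concavity and $\mu_{k+1}<\ell$. Finally, $\ln\mu_0=0$, $\ln\mu_k\ge0$ and $\ln\mu_{\floor{k/2}}=(\frac14+o(1))\,k\ell\ln n$. So (c) also follows from concavity.
\end{proof}

Next we find a large $\ell$-model.

\begin{lem}\label{Second}
With high probability, $\tau(G)\ge k$.
\end{lem}

\begin{proof}
Let $X$ be the number of $\ell$-models of order $k$. By Chebyshev's inequality, it suffices to show that $\EE X^2\le(1+o(1))\mu_k^2$.

Fix a family $\cA$ of $k$ disjoint $\ell$-sets, and let $\cB$ be another such family. Let $\cI:=\cA\cap\cB$ and $i:=|\cI|$. Call the members of $\cB\setminus\cI$ \emph{new}. A new set is \emph{thick} if it has at least two vertices in some member of $\cA$, and \emph{thin} otherwise. Let $x$ be the number of new sets that meet $\bigcup\cA$, and let $y$ be the number of thick sets.

We apply Lemma~\ref{Janson} to two lists of events, one after the other. The first list consists of all $Z(A)$ and $Z(A,A')$ with $A,A'\in\cA$. The second consists of all $Z(B,B')$ with $B,B'\in\cB$ not both in $\cI$, and all $Z(B)$ with $B$ thin. No two events in the second list overlap. Let $\Delta$ be the sum of $\PP(Z\cap Z')$ over all overlapping $Z$ and $Z'$, with $Z$ in the second list and $Z'$ in the first. Then
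\begin{equation}\label{conditional}
\PP(\cB\text{ is an $\ell$-model}\mid\cA\text{ is an $\ell$-model})\le\frac{\pi_k}{\pi_i}\,\gamma^{-y}e^{2\Delta}.
\end{equation}
We split $\Delta$ into four parts according to $Z$. Recall that $kq=O((\ln n)^{3/2})$.

\emph{Case 1: $Z=Z(B,B')$ with $B$ thick.} There are at most $yk$ such events, and each overlaps at most $\ell^2$ events $Z(A,A')$. By \eqref{distinct}, these contribute at most $yk\ell^2qb^{-\ell}$. If $Z$ overlaps $Z(A)$, then $A$ meets both $B$ and $B'$. Given $B$, there are at most $\ell^2$ choices for $(A,B')$, so these contribute at most $y\ell^2q$. The total is $o(1)\,y$.

\emph{Case 2: $Z=Z(B,B')$ with $B$ thin and $B'\in\cI$.} The events that overlap $Z$ are the $Z(A,B')$ with $|A\cap B|=1$. Each has joint probability $q^2b^\ell$ with $Z$. The total is at most
\[
i(k-i)\,\ell q^2b^\ell\le k\ell q^2b^\ell\min\{i,k-i\}=o(1)\min\{i,k-i\}.
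\]

\emph{Case 3: $Z=Z(B,B')$ with $B$ and $B'$ thin.} At most $x^2\le kx$ such events overlap the first list. Each overlaps at most $\ell^2$ events $Z(A,A')$, and shares at most two pairs with each of them. These contribute at most $\eta x$, where $\eta:=b^2k\ell^2q^2=o(1)$. If $Z$ overlaps $Z(A)$, then their scopes share exactly one pair, so their joint probability is at most $bq(1-\gamma)$. This happens for at most $k\ell^2$ choices of $(A,\{B,B'\})$, which contribute at most $bk\ell^2q(1-\gamma)=o(1)$.

\emph{Case 4: $Z=Z(B)$ with $B$ thin.} This event overlaps no $Z(A)$, and shares at most one pair with each $Z(A,A')$. As in Case~3, the total is at most $bk\ell^2q(1-\gamma)=o(1)$.

Hence the right side of \eqref{conditional} is at most
\[
(1+o(1))\,\frac{\pi_k}{\pi_i}\exp\big(2\eta x+y+\min\{i,k-i\}\big).
\]

Now let $\cB$ be uniformly random, and fix a subfamily $\cI\subseteq\cA$ of size $i$. By symmetry, $\PP(\cI\subseteq\cB)=\binom ki/N_i$. Condition on $\cI\subseteq\cB$, and reveal the other sets of $\cB$ one at a time. Whatever has been revealed, the next set meets $\bigcup\cA$ with probability $O(k\ell^2/n)$. It has two vertices in a member of $\cA$ with probability $O(k\ell^4/n^2)$. Let $x$ and $y$ count the sets of $\cB\setminus\cI$ with these two properties. Then
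\[
\EE\big[e^{2\eta x+y}\bigm|\cI\subseteq\cB\big]\le\exp\Big(O\Big(\frac{\eta k^2\ell^2}{n}+\frac{k^2\ell^4}{n^2}\Big)\Big)=1+o(1).
\]
Here we used Lemma~\ref{Estimates}(a), which gives $\eta k^2\ell^2/n=b^2(kq)^2\ell^3\cdot k\ell/n=O((\ln n)^{-1/2})$ and $k\ell^2/n=o(1)$. Summing over the possible values $\cI$ of $\cA\cap\cB$, we obtain
\[
\frac{\EE X^2}{\mu_k^2}\le(1+o(1))\sum_{i=0}^k\binom ki^2\frac{e^{\min\{i,k-i\}}}{\mu_i}.
\]
The term with $i=0$ equals $1$, and the term with $i=k$ is at most $1/\ell$. By Lemma~\ref{Estimates}(c), the other terms sum to at most $2\sum_{j\ge1}(ek^2n^{-\ell/3})^j=o(1)$.
\end{proof}

Define the \emph{surplus} of a weighted bramble to be
\[
\sum_{|B|\le\ell}(\ell+1-|B|)\,w(B).
\]
An $\ell$-model with all weights equal to $1$ has surplus equal to its order. Our main lemma says that neither overlapping sets nor smaller sets can do better.

\begin{lem}\label{Surplus}
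With high probability, $\tau(G)\in\{k,k+1\}$ and every weighted bramble in $G$ has surplus at most $\tau(G)$.
\end{lem}

\begin{proof}
A \emph{pattern of type $(m,s)$} is a pair $(\cH,\cL)$ of families of $\ell$-sets with no common member, such that:
\begin{itemize}
\item $|\cH|=m-s$ and $|\cL|=s$,
\item the sets in $\cH$ are pairwise disjoint, and
\item each vertex is in at most $4\ell$ sets of $\cL$.
\end{itemize}
The pattern is \emph{present} if every set in $\cH$ is connected and any two disjoint sets in $\cH\cup\cL$ are adjacent. Note that each set of a pattern meets at most $\ell(4\ell+1)\le5\ell^2$ sets of the pattern, including itself.

\begin{claim}\label{c:extract}
Let $\cF$ be a weighted bramble consisting of $\ell$-sets, with total weight $W$. Then some members of $\cF$ form a present pattern of type $(m,s)$, where
\[
\min\{W,k\}+s/4\le m\le2k.
\]
If $W>k$ and $|\cF|\ge k+2$, then we may also require that $m\ge k+2$.
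\end{claim}

\begin{proof}
Let $\cH$ consist of the sets of weight greater than $\frac12$. These are pairwise disjoint. Let $\cL$ be a maximal subfamily of $\cF\setminus\cH$ such that each vertex is in at most $4\ell$ sets of $\cL$. Then $(\cH,\cL)$ is a present pattern, say of type $(m,s)$.

At most $s/4$ vertices are in exactly $4\ell$ sets of $\cL$. By maximality, every set in $\cF\setminus(\cH\cup\cL)$ contains one of these vertices. So these sets have total weight at most $s/4$, and
\[
W\le(m-s)+\frac s2+\frac s4=m-\frac s4.
\]
Moreover, either $m=|\cF|$, or $s\ge4\ell$ and hence $m\ge W+\ell$. This proves the claim if $m\le2k$. Otherwise delete sets until exactly $2k$ remain. The resulting type $(2k,s')$ satisfies $2k\ge k+s'/4$ and $2k\ge k+2$.
\end{proof}

\begin{claim}\label{c:count}
For $m\le2k$, the expected number of present patterns of type $(m,s)$ is at most $\mu_mn^{2s}$.
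\end{claim}

\begin{proof}
For $j<2k$ we have $\binom{n-j\ell}{\ell}\ge\frac12\binom n\ell$, since $k\ell^2=o(n)$. Therefore $N_{j+1}\ge N_j\binom n\ell/n$, and the number of patterns of type $(m,s)$ is at most
\[
N_{m-s}\binom n\ell^s\le N_mn^s.
\]
It remains to show that a given pattern is present with probability at most $\pi_mn^s$.

Apply Lemma~\ref{Janson} to the events $Z(H)$ with $H\in\cH$, and $Z(B,B')$ with $B,B'\in\cH\cup\cL$ disjoint. At most $5\ell^2s$ pairs of sets intersect, so the pattern is present with probability at most
\[
\gamma^{m-s}(1-q)^{\binom m2-5\ell^2s}e^{2\Delta}=\pi_m\,e^{o(1)s+2\Delta},
\]
where $\Delta$ is the sum of the joint probabilities of the pairs of distinct overlapping events.

Call a set of the pattern \emph{crowded} if it meets another set of the pattern. At most $s+\ell s\le2\ell s$ sets are crowded. If $Z(B,B')$ overlaps a different event $Z(C,C')$, then $B$ or $B'$ is crowded. There are at most $2\ell s\cdot2k$ such events $Z(B,B')$, and each overlaps at most $(5\ell^2)^2$ events $Z(C,C')$. By \eqref{distinct}, these pairs contribute $O(sk\ell^5qb^{-\ell})$. If $Z(B,B')$ overlaps $Z(H)$, then $H$ meets both $B$ and $B'$, so $H$ is crowded. These pairs contribute at most $2\ell s(5\ell^2)^2q$. No two events $Z(H)$ overlap. Thus $\Delta=o(1)\,s$, and the claim follows.
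\end{proof}

Call a non-empty set \emph{small} if it has fewer than $\ell$ vertices. There are at most $n^\ell$ small sets.

\begin{claim}\label{c:none}
With high probability, $G$ contains none of the following:
\begin{enumerate}[\rm(i)]
\item a present pattern of type $(m,s)$ with $k+2\le m\le2k$ and $m\ge k+s/4$;
\item $\ceil{k/(2\ell^2)}$ pairwise disjoint, pairwise adjacent small sets;
\item for some $t\ge1$, a present pattern of type $(m,s)$ with $k/2\le m\le2k$ and $m\ge k-t\ell^2+s/4$, together with $t$ pairwise disjoint small sets, each of which is disjoint from and adjacent to every set of the pattern.
\end{enumerate}
\end{claim}

\begin{proof}
We show that each expected number is $o(1)$. For (i), put $d:=m-k\ge2$, so that $s\le4d$ and $d-1\ge d/2$. By Claim~\ref{c:count} and Lemma~\ref{Estimates}(b), the expected number is at most
\[
\sum_{d\ge2}(4d+1)\,\ell\,n^{8d}e^{-\lambda d/2}.
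\]
This is $o(1)$, because $\lambda/\ln n\to\infty$.

For (ii), put $t_0:=\ceil{k/(2\ell^2)}$. Two disjoint small sets are non-adjacent with probability at least $qb^{2\ell-1}$. By Lemma~\ref{Estimates}(a), $(t_0-1)q\ge2$. So the expected number is at most
\[
n^{\ell t_0}\exp\Big(-\binom{t_0}2qb^{2\ell-1}\Big)\le\exp\big(t_0(\ell\ln n-b^{2\ell-1})\big)=o(1).
\]

For (iii), fix $t$, $m$ and $s$. By Claim~\ref{c:count} and Lemma~\ref{Estimates}(b), the expected number of present patterns of this type is at most
\[
\ell\exp\big(\lambda(t\ell^2+1)-\lambda s/4+2s\ln n\big)\le\ell\,e^{2\lambda t\ell^2}.
\]
Each such pattern includes at least $k/(10\ell^2)$ pairwise disjoint sets, which we select greedily. Fix $t$ pairwise disjoint small sets that avoid the pattern. A small set and a selected set are non-adjacent with probability at least $qb^\ell$. These events are independent of each other and of the presence of the pattern. Since $kq\ge10\ell^2$, all the required adjacencies hold with probability at most $\exp(-tb^\ell)$. There are at most $n^2$ choices for $(m,s)$. So the expected number in (iii) is at most
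\[
\sum_{t\ge1}n^2\,\ell\exp\big(t(2\lambda\ell^2+\ell\ln n-b^\ell)\big)=o(1).\qedhere
\]
\end{proof}

Assume that the conclusions of Lemma~\ref{Second} and Claim~\ref{c:none} hold. An $\ell$-model of order $k+2$ is a present pattern of type $(k+2,0)$, so $\tau(G)\in\{k,k+1\}$. Consider a weighted bramble with surplus $\sigma$. We may assume that $\sigma>k$, since otherwise $\sigma\le\tau(G)$.

Suppose first that the bramble has a small member. Take a maximal family of pairwise disjoint small members, of size $t\ge1$ and with union $Y$. These sets are pairwise adjacent, so $t<k/(2\ell^2)$ by (ii). The members that meet $Y$ include all the small members. They have total weight at most $|Y|\le t\ell$, so they contribute at most $t\ell^2$ to $\sigma$. Hence the $\ell$-sets in the bramble that avoid $Y$ have total weight at least $k-t\ell^2\ge k/2$. Each of them is adjacent to each of the $t$ chosen small sets. Applying Claim~\ref{c:extract} to them gives a configuration as in (iii), which is a contradiction.

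Thus the bramble has no small member, and $\sigma$ is the total weight of the family $\cF$ of its $\ell$-sets. By Claim~\ref{c:extract} and (i), $|\cF|\le k+1$. Each weight is at most $1$ and $\sigma>k$, so $|\cF|=k+1$. Two intersecting members of $\cF$ would have total weight at most $1$, which would give $\sigma\le k$. Hence $\cF$ is an $\ell$-model, and $\sigma\le k+1\le\tau(G)$.
\end{proof}

It remains to use the vertices outside a largest $\ell$-model without waste. In a cyclic ordering, an \emph{arc} is a set of $\ell+1$ consecutive elements.

\begin{lem}\label{Cyclic}
With high probability, for every $\ell$-model $\cA$ of order $k$ or $k+1$, the vertices outside $\bigcup\cA$ have a cyclic ordering in which every arc is connected, is adjacent to every set in $\cA$, and is adjacent to every arc disjoint from it.
\end{lem}

\begin{proof}
We first check that w.h.p.\ $G$ has the following two properties.
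\begin{enumerate}[(P1)]
\item For each set $S$ with $1\le|S|\le\ell+1$, at most $(1+\ell^{-2})\,nb^{-|S|}$ vertices outside $S$ have no neighbour in $S$.
\item For each $\ell$-model $\cA$ of order $k$ or $k+1$, and each vertex $v\notin\bigcup\cA$, at most $2kb^{-\ell}$ sets in $\cA$ contain no neighbour of $v$.
\end{enumerate}
By Hoeffding's inequality, (P1) fails for a given $S$ with probability at most $\exp(-n^{1-o(1)})$, and there are at most $n^{\ell+2}$ sets $S$. In (P2), the pairs at $v$ are independent of the event that $\cA$ is an $\ell$-model. Since $k=n^{1-o(1)}$, Hoeffding's inequality bounds the expected number of violations by $(\mu_k+\mu_{k+1})\,n\exp(-n^{1-o(1)})$. This is $o(1)$, as $\mu_k+\mu_{k+1}=n^{O(\ell)}$ by Lemma~\ref{Estimates}(b).

Fix $G$ satisfying (P1) and (P2), and fix $\cA$. Let $U:=V(G)\setminus\bigcup\cA$ and $u:=|U|$. By Lemma~\ref{Estimates}(a), $u-\ell-1\ge(1-\ell^{-3})n$. Suppose that $1\le|S|\le\ell+1$, and that $U'\subseteq U\setminus S$ has at least $u-\ell-1$ vertices. If $Y$ is a uniformly random subset of $U'$ of size $a\le\ell+1$, then (P1) gives
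\begin{equation}\label{sample}
\PP(Y\text{ is not adjacent to }S)\le\big((1+2\ell^{-2})\,b^{-|S|}\big)^a\le2b^{-a|S|}.
\end{equation}

Let $\varphi\colon\mathbb{Z}_u\to U$ be a uniformly random bijection. We apply Lemma~\ref{LLL} to two kinds of \emph{bad} injection. The first kind is defined on one arc of $\mathbb{Z}_u$, and its image is not connected or is not adjacent to some set in $\cA$. The second kind is defined on two disjoint arcs, whose images are not adjacent. The \emph{load} of a point of $U$ or of $\mathbb{Z}_u$ is the expected number of bad injections that $\varphi$ extends and whose range or domain contains that point.

Fix $v\in U$, condition on its position, and consider one of the $\ell+1$ arcs containing $v$.
\begin{itemize}
\item By \eqref{sample} and \eqref{cuts}, the arc is not connected with probability at most $b^{-\ell/3}$.
\item By (P2) and \eqref{sample}, applied to the other $\ell$ vertices of the arc, it is non-adjacent to some set in $\cA$ with probability at most $2kb^{-\ell}\cdot2q$.
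\item By \eqref{sample} and \eqref{generic}, the expected number of arcs that are disjoint from it and not adjacent to it is at most $2nb^{-(\ell+1)^2}\le2(\ln n)^{-7}$.
\end{itemize}
Hence the load of $v$ is $O(\ell(\ln n)^{-7})=o(1/\ell)$. By rotational symmetry, all points of $\mathbb{Z}_u$ have the same load. Their loads have the same sum as the loads of the points of $U$, so each is also $o(1/\ell)$. The domain and range of a bad injection contain at most $4(\ell+1)$ points in total. Thus Lemma~\ref{LLL} applies, and it gives the required ordering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume the conclusions of Lemmas~\ref{Surplus} and~\ref{Cyclic}, and let $\tau:=\tau(G)$. Every weighted bramble satisfies $\sum_B|B|\,w(B)\le n$. Therefore
\[
(\ell+1)\sum_Bw(B)=\sum_B|B|\,w(B)+\sum_B(\ell+1-|B|)\,w(B)\le n+\tau.
\]
Thus $h_f(G)\le(n+\tau)/(\ell+1)$. By \eqref{project}, $h(G[r])\le\floor{r(n+\tau)/(\ell+1)}$ for every $r$.

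Conversely, let $\cA$ be an $\ell$-model of order $\tau$. Order the other $n-\tau\ell$ vertices cyclically as in Lemma~\ref{Cyclic}. Given $r$, walk $r$ times around this cycle, and cut the walk into $\floor{r(n-\tau\ell)/(\ell+1)}$ consecutive arcs, discarding any remainder. List these arcs together with $r$ copies of each set in $\cA$.

The listed sets are connected, and any two intersect or are adjacent. Each vertex of $G$ is in at most $r$ of them. So they lift to pairwise disjoint connected sets in $G[r]$. The lifts are pairwise adjacent, because the copies of a vertex form a clique. Hence
\[
h(G[r])\ge r\tau+\floor*{\frac{r(n-\tau\ell)}{\ell+1}}=\floor*{\frac{r(n+\tau)}{\ell+1}}.
\]
Taking $r=\ell+1$ in \eqref{project} now gives $h_f(G)\ge(n+\tau)/(\ell+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
Part (a) is the case $r=1$ of Theorem~\ref{main}.

For (b), call a generic $n$ \emph{exceptional} if $\ell+1$ divides $n+k$ or $n+k+1$. For the other generic $n$, Theorem~\ref{main} shows that w.h.p.\ $h_f(G)$ is not an integer. While $\ell$ stays fixed, each $\mu_j$ is a non-decreasing function of $n$. So $n+k(n)$ is strictly increasing, and it is at most $2n$. For large $N$, the interval $[N,2N)$ involves at most two values of $\ell$. It therefore contains $O(N/\sqrt{\ln N})$ exceptional integers. Hence the exceptional integers have logarithmic density $0$.

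For (c), fix a large $\ell$ and let $N:=\ceil{b^{\ell^2+\ell}}$. Every $n\in[N,3N]$ is generic, with this value of $\ell$. Write $\mu_j(n)$ to show the dependence on $n$. For $j:=k(N)+1$, equation \eqref{ratio} and Lemma~\ref{Estimates}(a) give
\[
\mu_j(2N)\ge2^{j\ell}\mu_j(N)\ge2^{j\ell}N^{-2\ell}\ge\ell.
\]
So there exists $n_0\in(N,2N]$ such that $k_0:=k(n_0)>k(n_0-1)$. In particular, $\mu_{k_0}(n_0-1)<\ell$.

We have $\mu_{k_0}(n)/\mu_{k_0}(n-1)=n/(n-k_0\ell)$, and $k_0\ell^2=o(n)$. Thus $\ell\le\mu_{k_0}(n)\le2\ell$ whenever $n_0\le n\le n_0+\ell$. By \eqref{ratio}, $\mu_{k_0+1}(n)\le n^{-\ell/2}$ for these $n$. Hence $k(n)=k_0$, and w.h.p.\ $\tau(G)=k_0$. One of these $\ell+1$ values of $n$ satisfies $n+k_0\equiv c_\ell\pmod{\ell+1}$. For that value, Theorem~\ref{main} gives $h_f(G)-h(G)=c_\ell/(\ell+1)$ w.h.p.
\end{proof}

One question is left open by our results. When $n$ is within a factor $(\ln n)^7$ of some $b^{j^2}$, the most common size of a branch set changes, and the estimates in Lemmas~\ref{Second} and~\ref{Cyclic} break down. Does the rounded form of Conjecture~\ref{FoxConj} persist through these transitions? That is, does $G\in\cG(n,p)$ satisfy $h(G)=\floor{h_f(G)}$ w.h.p.\ as $n\to\infty$ through all integers?

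\end{document}
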